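# One-Pass Compressed Regression with Full-Data Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressing a regression problem from $n$ rows to $q$ rows saves time and storage, but the usual compressed estimators have about $n/q$ times the risk of the full-data fit. Iterative sketching removes this loss by returning to the data many times, which is impossible once the data have been discarded.

We show that one pass is enough, provided that the model is refitted before each compression. For any fixed design and any convex or sparse model class, the number of stored rows equals the statistical dimension of the class, up to logarithmic factors. The summary reproduces the full-data criterion, and every convex penalized estimator in the class, to any prescribed fraction of the standard error bound. For sparse regression this storage is nearly optimal. A variant fits generalized linear models in one pass, with leading cost nearly linear in the number of nonzero entries of the design.

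## 1 Introduction

Randomized compression replaces a large least squares problem by a small one with nearly the same objective value. For a statistician this is a weak guarantee. The residual sum of squares is of order $n\sigma^2$, while the differences in it that separate good estimates from bad ones are of order $\sigma^2$ times the dimension of the model.

Homrighausen and McDonald (2017) asked for compressed estimators that are cheaper to compute and store than the full-data fit and are statistically no worse. They combined two compressed ridge estimators, and left other penalties and generalized linear models open. This paper gives a general answer to their question.

### 1.1 Overview of the problem

We observe
$$Y=X\beta_*+\sigma\varepsilon ,\tag{1}$$
where $X\in\mathbb R^{n\times p}$ is fixed, has rows $x_i^\top$, and $n\ge2$. The $\varepsilon_i$ are independent with $\mathbb E e^{t\varepsilon_i}\le e^{t^2/2}$ for all $t$. Write $L(\beta)=\frac12\|Y-X\beta\|^2$. A full-data estimator minimizes $L$ plus a penalty over a class $K\subset\mathbb R^p$.

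The rows arrive in an arbitrary fixed order, and each is read once. The exact summary $(X^\top X,X^\top Y)$ has order $p^2$ entries and takes order $np^2$ operations by the classical method. We want a cheaper summary that gives essentially the same estimators.

### 1.2 Prior work

Pilanci and Wainwright (2016) proved that, for the standard $q\times n$ compression matrices $Q$, any estimator based on $(QX,QY)$ behaves as though the sample size were $q$. Raskutti and Mahoney (2016) and Dobriban and Liu (2019) describe the same loss. Partial compression keeps $X^\top Y$ exactly, but its error grows with the signal (Wang, Gittens and Mahoney, 2018; Ahfock, Astle and Richardson, 2021).

The iterative Hessian sketch of Pilanci and Wainwright recovers full-data accuracy over convex classes. It takes logarithmically many rounds, each with a full gradient. Later refinements for ordinary least squares also revisit the data (Chen, Xie and Yang, 2025).

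One-pass guarantees are known in three narrower settings.

- Stochastic approximation applies to independent, identically distributed rows under conditioning assumptions (Steinhardt, Wager and Liang, 2014; Frostig et al., 2015; Wang, Ye and Na, 2026).
- Aggregated and renewable estimators expand each block's loss about a fitted value, and store $p\times p$ matrices (Lin and Xi, 2011; Luo and Song, 2020).
- Frequent Directions gives subquadratic storage for ridge regression when the penalty dominates the tail of the spectrum (Shi and Phillips, 2020; Dickens, 2020). It cannot exploit structure such as sparsity of $\beta_*$.

Our algorithms are built from known parts. A sketched quadratic centered at an earlier fit appears in the iterative Hessian sketch and in continual learning (Heckel, 2021). The merging schedule is that of Bentley and Saxe (1980). The variant for generalized linear models uses online row sampling (Cohen, Musco and Pachocki, 2016), control variates (Johnson and Zhang, 2013), and infrequent refitting (Abbasi-Yadkori, Pál and Szepesvári, 2011).

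### 1.3 Our contribution

The main result is Theorem 2. Let $D$ be the statistical dimension of $K$, so that $\sigma^2D$ is the standard bound on the full-data prediction error. In one pass we store $O(\eta^{-2}D\log^3n)$ rows. From them we recover $L$ throughout $K$, up to an additive constant, with error at most
$$\eta\max\{\sigma^2D,\ \|X(\beta-\beta_*)\|^2\}.$$
No condition is placed on the coherence, conditioning or ordering of the design. The same summary is correspondingly more accurate on smaller submodels. To our knowledge, this is the first one-pass compression with full-data accuracy for general classes and arbitrary designs.

Four further results complete the picture.

- No function of the fully and partially compressed data avoids the factor $n/q$ (Theorem 1).
- Under a compatibility condition on blocks of rows, the lasso is reproduced from $k\,\mathrm{polylog}(np)$ rows, using only convex programs (Theorem 3).
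- One-pass $k$-sparse regression needs $\Omega(pk)$ bits (Theorem 4).
- Generalized linear models with bounded curvature can be fitted to full-data accuracy in one pass and input-sparsity time (Theorem 5).

Section 2 defines the procedures and Section 3 discusses tuning. Section 4 states the theory, and Section 5 concludes. All proofs are in the supplementary material.

## 2 Refitted compression

### 2.1 Compression about a fit

For a vector $\widehat Y$, consider the criterion
$$\tfrac12\|Q(X\beta-\widehat Y)\|^2-\beta^\top X^\top(Y-\widehat Y).\tag{2}$$
Full compression is the case $\widehat Y=Y$, and partial compression is $\widehat Y=0$. With a ridge penalty, $\widehat Y=\alpha Y$ gives the convex combination of Homrighausen and McDonald.

Compression changes the gradient at $\beta_*$ by $X^\top(Q^\top Q-I)(X\beta_*-\widehat Y)$. So $\widehat Y$ should be a good estimate of the mean. We obtain such estimates from the compressed data themselves.

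### 2.2 Merging summaries

A *summary* is a pair $(A,g)$ representing the quadratic $\frac12\|A\beta\|^2-g^\top\beta$. A block of data $(X_v,Y_v)$ has the exact summary $(X_v,X_v^\top Y_v)$. To *stack* summaries, concatenate their rows and add their vectors.

Fix a compact class $K$. Two summaries with $q$ rows each are *merged* as follows.

1. Stack them to obtain $(B,g)$.
2. Compute $b\in\arg\min_{\beta\in K}\frac12\|B\beta\|^2-g^\top\beta$, breaking ties measurably.
3. Draw a new $q\times2q$ compression matrix $Q$ and return
$$A=QB,\qquad g^+=g+(A^\top A-B^\top B)b.\tag{3}$$

The correction in (3) leaves the gradient at $b$ unchanged.

Read the data in blocks of $q$ rows, giving each block height zero. Whenever two summaries have the same height $j$, merge them into one of height $j+1$. At the end, stack the surviving summaries and any leftover rows. Call the resulting quadratic $\widetilde L$.

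### 2.3 Compression matrices

We take $Q$ to be $\sqrt2$ times the first $q$ rows of a uniformly random element of $SO(2q)$. For $q\le p$, the procedure stores $O(qp\log n)$ real numbers. It uses $O(nqp)$ arithmetic operations, the cost of one dense compression of $X$, together with at most $n/q$ fits on $2q$ rows.

### 2.4 Generalized linear models

For the loss $L(\beta)=\sum_i\{\psi(x_i^\top\beta)-Y_ix_i^\top\beta\}$ we sample rows instead. Row $i$ is kept ($\xi_i=1$) with probability $\pi_i$, and zero rows are ignored. After $t$ rows, the analogue of (2) is
$$\widetilde L_t(\beta)=\sum_{i\le t}\frac{\xi_i}{\pi_i}\{\psi(x_i^\top\beta)-\widehat Y_ix_i^\top\beta\}-\sum_{i\le t}(Y_i-\widehat Y_i)x_i^\top\beta .\tag{4}$$
It is determined by the kept rows, their weights and one $p$-vector.

Fix $\lambda>0$, $M\ge1$ and a closed convex set $K$. Put
$$V_t=\lambda I+\sum_{i\le t}x_ix_i^\top,\qquad \widetilde V_t=\lambda I+\sum_{i\le t}\frac{\xi_i}{\pi_i}x_ix_i^\top .$$
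The pass is divided into epochs. An epoch that starts after $s$ rows proceeds as follows.

1. Compute $b_s=\arg\min_K\widetilde L_s(\beta)+\frac\lambda2\|\beta\|^2$.
2. Form $Z=\Gamma R\widetilde V_s^{-1}$. Here $R$ stacks $\sqrt\lambda I$ and the kept rows $x_i^\top/\sqrt{\pi_i}$, and $\Gamma$ is a new matrix with $m_0$ rows and independent $N(0,1/m_0)$ entries.
3. For each incoming row, set $\widehat Y_i=\psi'(x_i^\top b_s)$, $\tau_i=4\|Zx_i\|^2$ and $\pi_i=\min\{1,M\tau_i\}$.
4. End the epoch as soon as its values $\tau_i$ sum to at least one.

## 3 Tuning parameter selection

In Section 2.2, only $K$ and $q$ are chosen before the pass. The class $K$ can be generous, because Theorem 2 shows that accuracy on a submodel is governed by that submodel's own dimension. To cover $m$ submodels at once, replace $\delta$ by $\delta/m$.

Penalties can be chosen afterwards. The theorem holds uniformly in $\beta$, so it covers whole solution paths in the class and data-dependent tuning parameters. Criteria of the form $L(\beta)+\text{complexity}$, such as $C_p$ and BIC with known variance, depend only on differences of $L$. They can therefore be evaluated from $\widetilde L$ to the accuracy in (6).

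## 4 Theoretical analysis

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We take $\delta\in(0,1)$ and $\eta\in(0,1/8]$, and write
$$\ell=\log(3np/\delta).$$

### 4.1 Standard results for constrained least squares

The Gaussian width of a set $S$ is $w(S)=\mathbb E\sup_{s\in S}\langle\gamma,s\rangle$, where $\gamma$ is standard normal. Let $\operatorname{star}(T)=\{th:h\in T,\ 0\le t\le1\}$. We write $\dim(X,T)\le D$ if
$$w\big(\{Xh:h\in\operatorname{star}(T),\ \|Xh\|\le r\}\big)\le r\sqrt D\tag{5}$$
at $r=\sigma\sqrt D$. The left side divided by $r$ is nonincreasing, so (5) then holds for all larger $r$.

This is the usual critical radius condition. With $T=K-\beta_*$, it gives least squares over $K$ a squared prediction error of order at most $\sigma^2D$ (Wainwright, 2019, Chapter 13). Below, $X_I$ is the submatrix of $X$ with rows in $I$.

**Lemma 1.** *In each of the following cases, $\dim(X_I,K-K)\le D$ for every $I$.*

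1. *$K$ consists of $k$-sparse vectors, $k\le p/2$, and $D=Ck\log(ep/k)$.*
2. *$K$ is the Euclidean ball of radius $R$, and $D=2d_\lambda+4\lambda R^2/\sigma^2$. Here $\lambda>0$ is arbitrary and $d_\lambda=\operatorname{tr}\{X^\top X(X^\top X+\lambda I)^{-1}\}$.*
3. *$K$ is the $\ell_1$ ball of radius $R$, the columns of $X$ have norm at most $\sqrt n$, and $D=2R\sqrt{2n\log(2p)}/\sigma$.*

### 4.2 Limits of full and partial compression

Adding the exact cross-product to the compressed data does not remove the lower bound of Pilanci and Wainwright.

**Theorem 1.** *Let $X$ and $\varepsilon$ have independent standard normal entries. Let $Q\in\mathbb R^{q\times n}$, with $q<n$, be independent of them. For $2\le k\le p$, every estimator based on $(Q,QX,Y,X^\top Y)$ satisfies*
$$\sup_{\beta_*}\mathbb E\|\widetilde\beta-\beta_*\|^2\ge\frac{\sigma^2(k-1)^2}{kq},$$
*where $\beta_*$ ranges over vectors supported on the first $k$ coordinates.*

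For $n>k+1$, least squares on those coordinates has risk $\sigma^2k/(n-k-1)$. The theorem applies to every combination of full and partial compression whose weights are chosen without another pass over $X$.

### 4.3 Accuracy of refitted compression

Define the compression error
$$\mathcal E(\beta)=\{\widetilde L(\beta)-\widetilde L(\beta_*)\}-\{L(\beta)-L(\beta_*)\}.$$

**Theorem 2.** *Let $K$ be compact, $\beta_*\in K$ and $D\ge\ell$. Suppose that $\dim(X_I,K-\beta_*)\le D$ for every $I$. Run the procedure of Section 2.2 with*
$$q\ge C\eta^{-2}D\log^2n .$$
*Let $K'$ be any fixed set with $\dim(X,K'-\beta_*)\le D'$, where $\ell\le D'\le D$. Then, with probability at least $1-\delta$,*
$$|\mathcal E(\beta)|\le\eta\max\{\sigma^2D',\ \|X(\beta-\beta_*)\|^2\}\quad\text{for all }\beta\in K'.\tag{6}$$
*The same holds if $Y=\mu+\sigma\varepsilon$ with $\|\mu-X\beta_*\|^2\le\sigma^2D$.*

One may always take $K'=K$ and $D'=D$. Compactness is used only to ensure that the fits exist.

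For convex classes, the hypothesis on submatrices follows from a bound for the full design.

**Lemma 2.** *If $K$ is convex and compact, $D\ge1$ and $\dim(X,K-K)\le D$, then $\dim(X_I,K-K)\le CD$ for every $I$.*

**Corollary 1.** *In the setting of Theorem 2, let $\widehat\beta$ and $\widetilde\beta$ minimize $L+P$ and $\widetilde L+P$ over $K'$.*

1. *If $K'$ is convex, then on the event (6), simultaneously for all convex penalties $P$,*
$$\|X(\widetilde\beta-\widehat\beta)\|^2\le12\eta\{\sigma^2D'+\|X(\widehat\beta-\beta_*)\|^2\}.$$
2. *If $P=0$, model (1) holds and $\beta_*\in K'$, then $\|X(\widetilde\beta-\beta_*)\|^2\le C\sigma^2D'$ with probability at least $1-2\delta$. Here $K'$ need not be convex.*

**Remark 1.** The proof can be read as follows. A merge acts like extra noise of variance $\|B(b-\beta_*)\|^2/q$. Under full compression, the raw noise takes the place of $B(b-\beta_*)$. The variance then doubles at each of the $\log_2(n/q)$ levels, which produces the factor $n/q$. After refitting, the extra variance per level is only of order $\sigma^2D/q$.

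### 4.4 Sparse regression

By Lemma 1 and Corollary 1, $k$-sparse regression attains squared prediction error $C\sigma^2\{k\log(ep/k)+\ell\}$ for every design, using $pk\,\mathrm{polylog}(np/\delta)$ stored numbers. The first term is the minimax rate for worst-case designs (Raskutti, Wainwright and Yu, 2011). Fitting over this class is a combinatorial problem, as it is with the full data. Under a standard design condition, the lasso can be used instead.

**Theorem 3.** *Assume (1), let $\beta_*$ be supported on a set $S$ of size $k$, and let $q$ divide $n$. Suppose that each block $X_v$ of $q$ rows has column norms at most $\sqrt q$ and that, for some $\phi\in(0,1]$,*
$$\|X_vh\|^2\ge\phi q\|h_S\|_1^2/k\quad\text{whenever }\|h_{S^c}\|_1\le7\|h_S\|_1 .$$
*In a merge covering $n_v$ observations, replace the constraint $K$ by the penalty $8\sigma\sqrt{n_v\ell}\,\|\beta\|_1$, taking $b=0$ if there is no minimizer. Let $\widehat\beta$ and $\widetilde\beta$ minimize $L$ and $\widetilde L$ with penalty $8\sigma\sqrt{n\ell}\,\|\beta\|_1$.*

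*If $D=k\ell/\phi$ and $q\ge C\eta^{-2}D\log^2n$, then with probability at least $1-\delta$,*
$$\|X(\widetilde\beta-\beta_*)\|^2\le C\sigma^2D,\qquad\|X(\widetilde\beta-\widehat\beta)\|^2\le\eta\sigma^2D .$$

For arbitrary designs, storage of order $pk$ is necessary even for very crude accuracy.

**Theorem 4.** *Let $2\le k\le p/2$ and $n\ge p$, and let the noise be Gaussian. Suppose that a randomized one-pass algorithm achieves $\|X(\widetilde\beta-\beta_*)\|^2\le\sigma^2p^3/25$ with probability at least $2/3$, for every $X\in\{0,\sigma p^2\}^{n\times p}$ and every $k$-sparse $\beta_*\in\{-1,0,1\}^p$. Then it stores at least $cpk$ bits.*

### 4.5 Other losses and running time

Now let $Y_i=\psi'(x_i^\top\beta_*)+\sigma\varepsilon_i$, with $\beta_*$ in a closed convex set $K$. Suppose that $\psi$ is twice continuously differentiable and
$$\kappa^{-1}\le\psi''(x_i^\top\beta)\le1\quad\text{for all }i\text{ and all }\beta\in K.$$
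For least squares, $\kappa=1$ with $K=\mathbb R^p$. For logistic regression with linear predictors bounded by $a$, one may take $\kappa=4e^a$. Write $\|h\|_V^2=h^\top Vh$, and let $\operatorname{nnz}(X)$ be the number of nonzero entries of $X$.

**Theorem 5.** *Let*
$$D\ge\log\det(I+X^\top X/\lambda)+\lambda\|\beta_*\|^2/\sigma^2+\ell .$$
*Run the procedure of Section 2.4 with $M=C\kappa^4D\ell/\eta^2$ and $m_0=\lceil C\ell\rceil$. Fix a convex penalty $P:\mathbb R^p\to\mathbb R$. Let $\widehat\beta$ and $\widetilde\beta$ minimize $L$ and $\widetilde L_n$ over $K$, each with penalty $\frac\lambda2\|\beta\|^2+P(\beta)$. With probability at least $1-\delta$, the following hold.*

1. *$\|\widetilde\beta-\widehat\beta\|_{V_n}\le\eta\{\sigma\sqrt D+\|\widehat\beta-\beta_*\|_{V_n}\}$.*
2. *At most $m=C\kappa^4D^2\ell/\eta^2$ rows are kept.*
3. *The pass uses $O(\ell\{n+\operatorname{nnz}(X)\})+p\operatorname{poly}(m)$ operations and $O(D)$ convex fits on at most $m$ rows.*

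*If $X^\top X\succeq3\lambda I$, the ridge term may be omitted from the two final estimators.*

**Remark 2.** For ordinary least squares with full column rank, take $\lambda$ small. Then $D$ is $p$ times a logarithm of the condition number and signal-to-noise ratio, plus $\ell$. The fits are linear systems, and the kept rows can be replaced by their weighted Gram matrix. This gives full-data accuracy in one pass with $O(p^2+p\ell)$ storage and leading cost $\ell\operatorname{nnz}(X)$.

## 5 Conclusion

The factor $n/q$ in compressed regression comes from compressing the noise along with the signal, and partial compression cannot remove it. Refitting before each compression does remove it, in one pass and for arbitrary designs. Storage is then governed by the statistical dimension of the model, with only logarithmic overhead in $n$.

Some limitations remain. The upper bounds count real numbers and exact arithmetic, whereas Theorem 4 counts bits. We have not optimized the logarithms or studied the methods numerically. It would be useful to have a polynomial-time version of Theorem 3 that assumes compatibility only for the full design, and to reduce $D^2$ to $D$ in Theorem 5.

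## A Supplementary material

### A.1 Background results

We use Gaussian concentration, the fact that linear contractions do not increase $w$, and the following published results.

**Fact 1** (Meckes, 2019, Theorem 5.17). Let $O_1,\dots,O_N$ be independent and uniform on $SO(m)$. If $F$ is $a$-Lipschitz for the metric $(\sum_u\|O_u-O_u'\|_F^2)^{1/2}$, then
$$\mathbb P(|F-\mathbb EF|\ge t)\le2\exp\{-(m-2)t^2/(24a^2)\}.$$

**Fact 2** (Talagrand's comparison theorem; Vershynin, 2018, Theorems 8.5.5 and 8.6.1). Let $0\in S\subset\mathbb R^m$ with $\sup_S\|s\|\le\rho$. Suppose that a continuous process has $Z_0=0$ and
$$\mathbb P(|Z_s-Z_{s'}|>t)\le2\exp\{-t^2/(a^2\|s-s'\|^2)\}.$$
Then $\sup_S|Z_s|\le Ca\{w(S)+\rho\sqrt u\}$ with probability at least $1-2e^{-u}$.

**Fact 3** (the $M^*$ bound; Vershynin, 2018, Theorem 9.4.2). For bounded $S\subset\mathbb R^n$ and $m\ge1$, some subspace $E$ of codimension at most $m$ has $\operatorname{diam}(S\cap E)\le Cw(S)/\sqrt m$.

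**Fact 4** (Tropp, 2011, Corollary 1.3). Consider a sum of $d_1\times d_2$ martingale differences, each of norm at most $a$. Suppose that both predictable quadratic variations have norm at most $v$. Then the sum has norm at least $t$ with probability at most $(d_1+d_2)\exp\{-t^2/(2v+2at/3)\}$.

**Fact 5** (Kremer, Nisan and Ron, 1999). Suppose that one party holds $N$ bits and sends a single message to another, who must recover a bit of their own choosing with probability $2/3$. The message needs $cN$ bits, even with shared randomness.

## B Proofs

### B.1 Statistical dimension

**Proof of Lemma 1.** Let $r=\sigma\sqrt D$.

In case 1, the set in (5) lies in a union of $\binom p{2k}$ balls of radius $r$ and dimension at most $2k$. Its width is at most $r\{\sqrt{2k}+(2\log\binom p{2k})^{1/2}\}$.

In case 2, every relevant $h$ satisfies
$$h^\top(X_I^\top X_I+\lambda I)h\le r^2+4\lambda R^2\le2r^2.$$
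Deleting rows does not increase $d_\lambda$, so the width is at most $r\sqrt{2d_\lambda}$.

In case 3, the width is at most $2R\,\mathbb E\|X_I^\top\gamma\|_\infty\le2R\sqrt{2n\log(2p)}=\sigma D$. ∎

**Proof of Lemma 2.** Put $S=X(K-K)$, a symmetric convex compact set. Let $r=\sigma\sqrt D$, and let $\Pi$ be the projection onto the coordinates in $I$.

Apply Fact 3 to $S\cap\{\|x\|\le r\}$. It gives a subspace $E$ of codimension $m\le CD$ on which this set has diameter less than $r$. By convexity, $S\cap E$ has no point of norm $r$ or more. Hence $w(S\cap E)\le r\sqrt D$.

Let $S_1=\{x\in S:\|\Pi x\|\le r\}$. Its projection onto $E^\perp$ is symmetric and convex, with dimension at most $m$. A volume argument therefore gives $z_1,\dots,z_N\in S_1$, with $N\le5^m$, such that every $x\in S_1$ can be written
$$x=z_i+\tfrac12y+f,\qquad y\in S_1,\ f\in E .$$
Since $f=x-z_i-y/2$, we have $f\in\frac52(S\cap E)$. Apply $\Pi$ and take widths:
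$$w(\Pi S_1)\le r\sqrt{2\log N}+\tfrac12w(\Pi S_1)+\tfrac52r\sqrt D .$$
Thus $w(\Pi S_1)\le C_0r\sqrt D$ for an absolute constant $C_0\ge1$. Width divided by radius is nonincreasing, so $\dim(X_I,K-K)\le C_0^2D$. ∎

### B.2 One level of merges

Let $\mathbf Q$ be block diagonal, with at most $n$ independent blocks $Q_u$ drawn as in Section 2.3, and possibly one identity block. Put $\mathbf W=\mathbf Q^\top\mathbf Q-I$.

**Lemma 3.** *Let $q\ge D\ge\ell$. Let $S\ni0$ satisfy $\sup_S\|s\|\le\rho$ and $w(S)\le\rho\sqrt D$. Let $e$ be a fixed vector whose blocks satisfy $\|e_u\|\le\nu$. Put $\theta=C\sqrt{D/q}$. With probability at least $1-6e^{-3\ell}$,*
$$\sup_S|s^\top\mathbf Ws|\le\theta\rho^2,\qquad\sup_S|s^\top\mathbf We|\le\theta\rho\nu,\qquad w(\mathbf QS)\le(1+\theta)\rho\sqrt D .$$

The second bound depends on the largest block of $e$, however many blocks there are. The third loses only a factor $1+\theta$, so it can be iterated.

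**Proof.** The nonzero blocks of $\mathbf W$ are $W_u=O_u^\top\operatorname{diag}(I_q,-I_q)O_u$, which have mean zero. For fixed $x$ and $y$, the function $x^\top\mathbf Wy$ of the rotations has Lipschitz constant at most
$$2\Big(\sum_u\|x_u\|^2\|y_u\|^2\Big)^{1/2}\le2\|x\|\max_u\|y_u\| .$$
By Fact 1, it is sub-Gaussian with scale $C\|x\|\max_u\|y_u\|/\sqrt q$.

The increments of $s^\top\mathbf Ws$ have this form with $x=s-s'$ and $y=s+s'$. Those of $s^\top\mathbf We$ have it with $x=s-s'$ and $y=e$. Fact 2 gives the first two bounds.

For the third, let $\vartheta_u$ be independent and uniform on the unit sphere of $\mathbb R^{2q}$. Let $\gamma_0$ be an independent standard normal vector on the identity block. Define
$$\Phi(a_0,(a_u))=\mathbb E\sup_{s\in S}\Big\{a_0\langle\gamma_0,s_0\rangle+\sum_ua_u\langle\vartheta_u,s_u\rangle\Big\}.$$
This function is convex, positively homogeneous, and even in each argument. It is therefore nondecreasing in each nonnegative argument.

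A standard normal block equals $\vartheta_u$ times an independent $\chi_{2q}$ variable, whose mean $\bar\chi$ is at least $\sqrt{2q-1}$. Jensen's inequality gives $\Phi(1,(\bar\chi))\le w(S)$.

Block $u$ of $\mathbf Q^\top\gamma$ has the law of $R_u\vartheta_u$, with $R_u\sim\sqrt2\chi_q$ independent. Consequently,
$$\mathbb Ew(\mathbf QS)=\mathbb E\Phi(1,(R_u))\le\mathbb E\max\{1,\max_uR_u/\bar\chi\}\,w(S)\le(1+C\sqrt{\ell/q})\,w(S).$$
The last step uses $\mathbb E\max_u(R_u-\sqrt{2q})_+\le C\sqrt\ell$, which follows from Gaussian concentration.

Finally,
$$|w(\mathbf QS)-w(\mathbf Q'S)|\le\rho\,\mathbb E\|(\mathbf Q-\mathbf Q')^\top\gamma\|\le\rho\|\mathbf Q-\mathbf Q'\|_F .$$
By Fact 1, $w(\mathbf QS)$ exceeds its mean by at most $C\rho\sqrt{\ell/q}$, except with probability $2e^{-3\ell}$. ∎

### B.3 The merge tree

Call each merge a *node*, and call the final stacking the *root* node. There are at most $n$ nodes and at most $J=\lceil\log_2n\rceil$ levels of merges. Write $u<v$ if $u$ is a merge strictly below $v$.

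For a node $v$, let $(X_v,Y_v)$ be the data below it and $L_v$ their exact criterion. Let $B_v$ be the stacked matrix at $v$, and $L'_v$ the stacked quadratic before compression. At the root, $L_v'=\widetilde L$.

By (3), merge $u$ changes its quadratic by
$$\tfrac12(\beta-b_u)^\top B_u^\top W_uB_u(\beta-b_u)$$
plus a constant. Also $\sum_{u<v}B_u^\top W_uB_u=B_v^\top B_v-X_v^\top X_v$. Putting $e_u=B_u(\beta_*-b_u)$, we obtain
$$\begin{aligned}L'_v(\beta_*+h)-L_v'(\beta_*)={}&L_v(\beta_*+h)-L_v(\beta_*)\\&+\tfrac12\{\|B_vh\|^2-\|X_vh\|^2\}+\sum_{u<v}\langle B_uh,W_ue_u\rangle .\end{aligned}\tag{7}$$

For $\nu>0$, define the truncated vectors $\bar e_u=e_u\mathbf 1\{\|e_u\|\le\nu\}$.

**Lemma 4.** *There is an absolute constant $C_1$ with the following property. Fix $Y$, a node $v$ and a set $T\ni0$ with $\sup_T\|X_vh\|\le\rho$ and $w(X_vT)\le\rho\sqrt D$, where $D\ge\ell$. Suppose that $\alpha=C_1J\sqrt{D/q}\le1$. Then, with probability at least $1-6Je^{-3\ell}$, every $h\in T$ satisfies*
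$$\big|\|B_vh\|^2-\|X_vh\|^2\big|\le\alpha\rho^2,\qquad\Big|\sum_{u<v}\langle B_uh,W_u\bar e_u\rangle\Big|\le\alpha\rho\nu .\tag{8}$$
*This holds for any rule that computes $b_u$ from the stacked summary at $u$.*

**Proof.** Perform the merges below $v$ in order of height. Let $M_j$ be the stacked matrix after level $j$. Up to row order,
$$M_0=X_v,\qquad M_j=\mathbf Q_jM_{j-1},\qquad M_J=B_v,$$
with each $\mathbf Q_j$ as in Lemma 3.

Condition on the earlier levels. The set $M_{j-1}T$ and the vectors $\bar e_u$ of level $j$ are then fixed, and $\mathbf Q_j$ is independent of them. Block $u$ of $M_{j-1}h$ is $B_uh$.

Choose $C_1$ so that $\alpha=4J\theta$, and apply Lemma 3 at each level. By induction, $M_jT$ has radius at most $\rho_j$ and width at most $\rho_j\sqrt D$, where $\rho_j=(1+\theta)^j\rho\le2\rho$. Each level contributes at most $4\theta\rho^2$ to the first quantity in (8), and at most $2\theta\rho\nu$ to the second. Sum over the levels. ∎

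### B.4 The main theorem

**Proof of Theorem 2.** Put $\zeta=Y-X\beta_*$ and $r=C_2\sigma\sqrt D$, with $C_2\ge1$ to be chosen. For each merge $v$, let
$$T_v=\{h\in\operatorname{star}(K-\beta_*):\|X_vh\|\le r\}.$$
By (5), $w(X_vT_v)\le r\sqrt D$. Fact 2 and the bound $\|\mu-X\beta_*\|\le\sigma\sqrt D$ show that, except with probability $2e^{-3\ell}$,
$$\sup_{h\in T_v}|\langle\zeta_v,X_vh\rangle|\le C\sigma r\sqrt D\le r^2/8,\tag{9}$$
provided that $C_2$ is a large enough absolute constant.

Take $\nu=2r$. At every merge $v$, apply Lemma 4 to $T_v$ with $\rho=r$. At the root, put $r'=\sigma\sqrt{D'}$ and apply it, with radius $r'$ and dimension $D'$, to
$$T'=\{h\in\operatorname{star}(K'-\beta_*):\|Xh\|\le r'\}.$$
These events and (9) all hold, except with probability $n(6J+2)e^{-3\ell}\le\delta$. The assumption on $q$ allows us to require
$$\alpha=C_1J\sqrt{D/q}\le\min\{1/16,\ \eta/(3C_2)\}.$$

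We claim that no truncation occurs, and argue by induction on height. Suppose that $\bar e_u=e_u$ for all $u<v$. Let $h=b_v-\beta_*$ and $t=\|X_vh\|/r$.

If $t>1$, then $h/t\in T_v$. Since $\beta_*\in K$, the optimality of $b_v$ and (7)–(9) give
$$0\ge L_v'(b_v)-L'_v(\beta_*)\ge\tfrac12(1-\alpha)t^2r^2-\tfrac18tr^2-2\alpha tr^2>0,$$
a contradiction. Hence $h\in T_v$, and (8) gives $\|e_v\|^2=\|B_vh\|^2\le(1+\alpha)r^2\le\nu^2$. This proves the claim.

Now take $\beta\in K'$, and put $h=\beta-\beta_*$ and $t=\max\{1,\|Xh\|/r'\}$. Then $h/t\in T'$. At the root, (8) holds with $\alpha'=\alpha\sqrt{D'/D}$ in place of $\alpha$. By (7),
$$|\mathcal E(\beta)|\le\tfrac12\alpha't^2r'^2+2\alpha'tr'r\le(\tfrac12+2C_2)\alpha t^2r'^2\le\eta t^2r'^2 .$$
This is (6). ∎

**Proof of Corollary 1.** For part 1, put $a=\|X(\widetilde\beta-\widehat\beta)\|^2$ and $b=\|X(\widehat\beta-\beta_*)\|^2$. Convexity and the optimality of the two estimators give
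$$\tfrac12a\le(L+P)(\widetilde\beta)-(L+P)(\widehat\beta)\le|\mathcal E(\widetilde\beta)|+|\mathcal E(\widehat\beta)|\le\eta(2\sigma^2D'+2a+3b).$$
Rearrange, using $\eta\le1/8$.

For part 2, put $h=\widetilde\beta-\beta_*$ and $t=\|Xh\|$, and suppose that $t\ge\sigma\sqrt{D'}$. Apply Fact 2 to $XT'$ and rescale. Outside an event of probability $\delta$, this gives $\sigma\langle\varepsilon,Xh\rangle\le C\sigma t\sqrt{D'}$. Therefore
$$0\ge\widetilde L(\widetilde\beta)-\widetilde L(\beta_*)\ge(\tfrac12-\eta)t^2-C\sigma t\sqrt{D'},$$
so $t\le C\sigma\sqrt{D'}$. ∎

### B.5 The lasso

**Proof of Theorem 3.** By summing over blocks, each node satisfies the two design conditions with $n_v$ in place of $q$. Put $\lambda_v=8\sigma\sqrt{n_v\ell}$, $F_v=L_v+\lambda_v\|\cdot\|_1$ and $r^2=2048\sigma^2D$.

Except with probability $2npe^{-8\ell}$, every node has $\sigma\|X_v^\top\varepsilon_v\|_\infty\le\lambda_v/2$. Then
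$$F_v(\beta_*+h)-F_v(\beta_*)\ge\tfrac12\|X_vh\|^2+\tfrac12\lambda_v\|h\|_1-2\lambda_v\|h_S\|_1 .$$
If $\|h_{S^c}\|_1>7\|h_S\|_1$, then $2\lambda_v\|h_S\|_1\le\lambda_v\|h\|_1/4$. Otherwise the compatibility condition gives
$$2\lambda_v\|h_S\|_1\le16\sigma\sqrt D\,\|X_vh\|\le\tfrac14\|X_vh\|^2+r^2/8 .$$
In both cases,
$$F_v(\beta_*+h)-F_v(\beta_*)\ge\tfrac14\{\|X_vh\|^2+\lambda_v\|h\|_1\}-r^2/8.\tag{10}$$

Let $T_v=\{h:\|X_vh\|^2+\lambda_v\|h\|_1\le r^2\}$, a compact convex neighborhood of zero. On its boundary the right side of (10) equals $r^2/8$. Moreover,
$$w(X_vT_v)\le(r^2/\lambda_v)\sqrt{2n_v\ell}=8r\sqrt D .$$

Apply Lemma 4 at every node with $\rho=r$, $\nu=2r$ and dimension $64D$. The total failure probability is at most $\delta$. The assumption on $q$ makes $\alpha\le c\eta$, with $c$ as small as we need.

Suppose that no truncation occurs below $v$. By (7) and (8), the increments of $L_v'$ and $L_v$ from $\beta_*$ differ by at most $3\alpha r^2<r^2/8$ on $T_v$. The convex function $L'_v+\lambda_v\|\cdot\|_1$ is therefore larger on the boundary of $\beta_*+T_v$ than at $\beta_*$. So it has minimizers, and all of them lie in $\beta_*+T_v$. By (8), $\|e_v\|\le2r$, which completes the induction.

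At the root, this argument and (10) place both $\widetilde\beta$ and $\widehat\beta$ in $\beta_*+T_v$. This gives the first bound. As in Corollary 1, $\frac12\|X(\widetilde\beta-\widehat\beta)\|^2\le6\alpha r^2$, which gives the second. ∎

### B.6 Lower bounds

**Proof of Theorem 1.** We use a van Trees argument. The last $p-k$ columns of $X$ are independent of everything else. We may reveal them and assume that $p=k$.

Condition on $Q$, and rotate the observations so that the first $q$ coordinates span a space containing the row space of $Q$. This preserves the law of the data. Write the two blocks as $(X_1,Y_1)$ and $(X_2,Y_2)$, and put $y=\|Y_2\|$ and $x=X_2^\top Y_2/y$. The estimator is a function of $(X_1,Y_1,Y_2,x)$.

Give the coefficient vector $\beta$ the prior $N(0,\tau^2I)$. In the joint density, rotate the second block so that $Y_2$ lies along its first coordinate. Its first row is then $x^\top$. Each of the other $n-q-1$ rows has response zero, and integrates to a constant times $(\sigma^2+\|\beta\|^2)^{-1/2}$. The posterior density is thus proportional to $e^{-U}$, where
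$$U(\beta)=\frac{\|Y_1-X_1\beta\|^2+(y-x^\top\beta)^2}{2\sigma^2}+\frac{n-q-1}2\log(\sigma^2+\|\beta\|^2)+\frac{\|\beta\|^2}{2\tau^2}.$$

Let $\Pi$ be the projection onto $x^\perp$. Integration by parts under the posterior gives
$$\mathbb E\langle\beta-\widetilde\beta,\Pi\nabla U\rangle=k-1$$
and
$$\mathbb E\|\Pi\nabla U\|^2=\mathbb E\operatorname{tr}(\Pi\nabla^2U)\le\frac{qk}{\sigma^2}+nk\,\mathbb E\frac1{\sigma^2+\|\beta\|^2}+\frac k{\tau^2}.$$
By Cauchy–Schwarz, the Bayes risk is at least $(k-1)^2$ divided by the right side. As $\tau\to\infty$, the last two terms vanish. ∎

**Proof of Theorem 4.** We reduce from Fact 5, in the manner of Clarkson and Woodruff (2009). The first party holds $H\in\{0,1\}^{(k-1)\times(p-k+1)}$, and the second wants $H_{ij}$. Let $\mathbf e_j$ be the $j$th coordinate vector, and set
$$X=\sigma p^2\begin{pmatrix}H&I\\I&0\end{pmatrix},\qquad\beta_*=\begin{pmatrix}\mathbf e_j\\-H\mathbf e_j\end{pmatrix},$$
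padding $X$ with zero rows if $n>p$. The vector $\beta_*$ is $k$-sparse.

The first $k-1$ responses are pure noise for every $j$. So the first party can run the algorithm on these rows and send its memory. The remaining rows and responses do not depend on $H$, so the second party can finish the pass.

Write $\widetilde\beta-\beta_*=(h_1,h_2)$. On success, both $\|h_1\|$ and $\|Hh_1+h_2\|$ are at most $1/(5\sqrt p)$. The rows of $H$ have norm at most $\sqrt p$, so $\|h_2\|_\infty\le2/5$. Rounding recovers $H_{ij}$. The memory therefore has at least $c(k-1)(p-k+1)\ge cpk/4$ bits. ∎

### B.7 Generalized linear models

**Proof of Theorem 5.** For fixed $t$ and $i\le t$, put $u_i=V_t^{-1/2}x_i$. Then $\sum_{i\le t}u_iu_i^\top\preceq I$. Since $z/(1+z)\le\log(1+z)$, we also have $\sum_{i\le t}\|u_i\|^2\le D$.

Apply Fact 2 to an ellipsoid, and use $\|\lambda\beta_*\|_{V_t^{-1}}\le\sigma\sqrt D$. With probability at least $1-\delta/4$,
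$$\|\nabla L_t(\beta_*)+\lambda\beta_*\|_{V_t^{-1}}\le C_3\sigma\sqrt D\quad\text{for all }0\le t\le n,\tag{11}$$
where $L_t$ is the exact loss of the first $t$ rows. Fix data satisfying (11), and put $\rho=4C_3\kappa\sigma\sqrt D$.

*Martingale bounds.* For a row $i$ in the epoch starting at $s$, let $a_i=x_i^\top V_s^{-1}x_i$ and
$$\chi_i=\mathbf 1\{a_i\le\tau_i,\ \|b_s-\beta_*\|_{V_s}\le\rho\},\qquad\omega_i=\chi_i(\xi_i/\pi_i-1).$$
The indicator $\chi_i$ is determined before $\xi_i$ is drawn, so the $\omega_i$ are martingale differences. They vanish unless $\chi_i=1$ and $\pi_i=M\tau_i<1$. In that case $\|u_i\|^2\le\tau_i$, and both $|\omega_i|$ and the conditional variance of $\omega_i$ are at most $1/(M\tau_i)$.

The martingale $\sum_{i\le t}\omega_iu_iu_i^\top$ thus has increments and predictable variation bounded by $1/M$.

Next, let $\beta$ be $\beta_*$ or $\widehat\beta$, both of which are now fixed, and put $R_\beta=\rho+\|\beta-\beta_*\|_{V_n}$. If $\chi_i=1$, then
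$$|\psi'(x_i^\top\beta)-\widehat Y_i|\le|x_i^\top(\beta-b_s)|\le\sqrt{\tau_i}\,R_\beta .$$
So the martingale $\sum_{i\le t}\omega_i\{\psi'(x_i^\top\beta)-\widehat Y_i\}u_i$ has increments at most $R_\beta/M$ and predictable variations at most $DR_\beta^2/M$.

By Fact 4 and a union bound, with probability at least $1-\delta/4$, for all $t$ and both choices of $\beta$,
$$\Big\|\sum_{i\le t}\omega_iu_iu_i^\top\Big\|\le\frac12,\qquad\Big\|\sum_{i\le t}\omega_i\{\psi'(x_i^\top\beta)-\widehat Y_i\}u_i\Big\|\le CR_\beta\sqrt{\frac{D\ell}M}\le\frac{c\eta R_\beta}{\kappa^2}.\tag{12}$$
The constant $c$ can be made as small as needed by enlarging the constant in $M$.

Each matrix $\Gamma$ is independent of the past. By the chi-squared tail bound, with probability at least $1-\delta/4$, every $\|Zx_i\|^2$ is within a factor of two of $x_i^\top\widetilde V_s^{-1}x_i$. We work on these events.

*Induction over epochs.* Suppose that $\chi_i=1$ for all $i\le s$. By (12), $\frac12V_s\preceq\widetilde V_s\preceq\frac32V_s$. Hence $a_i\le\tau_i\le16a_i$ throughout the next epoch.

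The function minimized by $b_s$ has Hessian at least $\widetilde V_s/\kappa\succeq V_s/(2\kappa)$ on $K$. From (4),
$$\nabla\widetilde L_s(\beta)-\nabla L_s(\beta)=\sum_{i\le s}\omega_i\{\psi'(x_i^\top\beta)-\widehat Y_i\}x_i .$$
Strong convexity, (11) and (12) give
$$\|b_s-\beta_*\|_{V_s}\le2\kappa\|\nabla\widetilde L_s(\beta_*)+\lambda\beta_*\|_{V_s^{-1}}\le2\kappa\{C_3\sigma\sqrt D+c\eta\rho/\kappa^2\}\le\rho .$$
So $\chi_i=1$ in the next epoch, and by induction for all $i$.

*Accuracy.* The smooth part of the final compressed criterion has Hessian at least $V_n/(4\kappa)$ on $K$. This remains true without the ridge term when $X^\top X\succeq3\lambda I$, because then $\widetilde V_n-\lambda I\succeq V_n/4$. Adding the optimality conditions of $\widehat\beta$ and $\widetilde\beta$ gives
$$\|\widetilde\beta-\widehat\beta\|_{V_n}\le4\kappa\|\nabla\widetilde L_n(\widehat\beta)-\nabla L(\widehat\beta)\|_{V_n^{-1}}\le\frac{4c\eta}\kappa\{\rho+\|\widehat\beta-\beta_*\|_{V_n}\}.$$
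For small $c$, this is part 1.

*Cost.* A completed epoch multiplies $\det V$ by at least $1+\sum a_i\ge17/16$, where the sum runs over that epoch. There are therefore $O(D)$ epochs. The probabilities $\pi_i$ in one epoch sum to at most $M+1$.

The process $\exp\{\sum_{i\le t}(\xi_i-(e-1)\pi_i)\}$ is a supermartingale. So, except with probability $\delta/4$, at most $C(MD+\ell)$ rows are kept. This is part 2.

Processing row $i$ costs $O(\ell\{1+\operatorname{nnz}(x_i)\})$ operations. Each $\widetilde V_s$ is $\lambda I$ plus a matrix of rank at most $m$, so Woodbury's identity gives $Z$ in $p\operatorname{poly}(m)$ operations. Each epoch requires one fit. This is part 3. ∎
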